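\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\hop}{\operatorname{hop}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\FOar}{\mathsf{FO}(\le,+,\times)}
\newcommand{\FOpar}{\mathsf{FO}[\oplus](\le,+,\times)}
\newcommand{\DynFO}{\mathsf{DynFO}}
\newcommand{\DynFOp}{\mathsf{DynFO}[\oplus]}
\newcommand{\DynFOpar}{\mathsf{DynFO}[\oplus](\le,+,\times)}
\newcommand{\DynTCz}{\mathsf{DynTC}^0}
\newcommand{\DynFOLL}{\mathsf{DynFOLL}}
\newcommand{\Reach}{\textup{\textsf{Reach}}}
\newcommand{\Dist}{\textup{\textsf{Distance}}}

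\title{Dynamic Distance in All Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Datta, Gupta, Jain, Mukherjee, Sharma and Tewari~\cite{DGJMST22} showed that distances and shortest paths can be maintained in $\DynFOpar$ under polylogarithmically many edge changes per step, provided that the graphs come from a class for which non-zero circulation weights are computable in $\NC$. We remove this hypothesis. The same deterministic and uniform bound holds for \emph{all} directed graphs, and it holds in the presence of negative lengths and negative cycles. The bound is new already for reachability, and the number of changes is optimal.

The main ingredient is an explicit family of $n^{O(1)}$ polynomially bounded weight functions, depending only on $n$, such that in every directed graph on $n$ vertices most members of the family make all shortest paths unique. Hoza's recent proof of $\mathsf{NL}=\mathsf{UL}$ obtains such parameters for layered graphs, with weights that depend on the layer of an edge. Our weights use no layering or ordering of the graph, so they remain usable while the graph changes.
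\end{abstract}

\section{Introduction}

When a large graph is modified in a few places, one would like to repair the answer to a query with much less effort than it takes to compute it. Dynamic complexity, introduced by Patnaik and Immerman~\cite{PI97} and by Dong, Su and Topor~\cite{DST95}, measures this effort by the logic needed to write down the repair. Its central class $\DynFO$ allows first-order updates, which correspond to uniform constant-depth circuits~\cite{BIS90}. Parity quantifiers give the class $\DynFOp$, and the more powerful majority quantifiers give $\DynTCz$.

Reachability in directed graphs is in $\DynFO$ under single edge changes~\cite{DKMSZ18} and, with built-in arithmetic, under $O(\frac{\log n}{\log\log n})$ changes~\cite{DMVZ18}. Less is known about distance. In general directed graphs it is in $\DynTCz$~\cite{Hesse03,DMVZ18}, and under single changes it is in \emph{non-uniform} $\DynFOp$~\cite{DHK14}.

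Batches of polylogarithmic size are the natural goal, since larger batches cannot be handled in $\DynFOp$ even for reachability~\cite{DKMTVZ20}. Datta et al.~\cite{DKMTVZ20} reached this goal for reachability on every class of graphs for which polynomially bounded \emph{non-zero circulation weights} can be computed in $\NC$. Planar graphs and graphs of bounded genus or bounded treewidth are examples. The main theorem of~\cite{DGJMST22} gives the same bound, under the same hypothesis, for distance and for minimum weight bipartite maximum matching. Later work~\cite{DKMTVZ24} allows updates of depth $O(\log\log n)$ without parity gates (the class $\DynFOLL$). It handles polylogarithmic batches for reachability in all directed graphs, and for distance in undirected and in acyclic graphs.

We show that for distance the hypothesis of~\cite{DGJMST22} can be dropped altogether.

\begin{theorem}\label{thm:dist}
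$\Dist$ is in $\DynFOpar$ under $\mathrm{polylog}(n)$ edge changes on arbitrary directed graphs with polynomially bounded integer lengths, which may be negative and may form negative cycles. The program also maintains the edge set of a shortest path for each pair of vertices at finite distance. In particular, $\Reach$ is in $\DynFOpar$ under $\mathrm{polylog}(n)$ edge changes on arbitrary directed graphs.
\end{theorem}

To our knowledge, no uniform $\DynFOp$ bound for distance in general directed graphs was known even for single edge changes and unit lengths. Table~\ref{tab} gives a comparison. We do not remove the hypothesis from the matching part of the theorem of~\cite{DGJMST22}. For arbitrary bipartite graphs we obtain only that the optimality of a given, changing matching can be maintained (Corollary~\ref{cor:match}).

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Problem & Non-zero circulation in $\NC$ & All digraphs, earlier & All digraphs, here\\
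\hline
$\Reach$ & $\DynFOp$ \cite{DKMTVZ20} & $\DynTCz$ \cite{DMVZ18}, $\DynFOLL$ \cite{DKMTVZ24} & \framebox{$\DynFOp$}\\
$\Dist$ & $\DynFOp$ \cite{DGJMST22} & $\DynTCz$ \cite{DMVZ18} & \framebox{$\DynFOp$}\\
\hline
\end{tabular}
\caption{Uniform deterministic bounds under $\log^{O(1)}n$ changes per step.}\label{tab}
\end{table}

In~\cite{DKMTVZ20,DGJMST22} the circulation weights serve to make shortest paths unique, so that counting paths modulo $2$ loses no information. Random weights achieve this in every graph~\cite{MVV87}. We show that $O(\log n)$ random bits suffice, which is few enough to try all choices in parallel.

\begin{theorem}\label{thm:iso}
For $n\ge3$ and $V=\{0,\dots,n-1\}$ there are a number $W=n^{O(1)}$, a set of $n^{O(1)}$ seeds $z$, and functions $\rho_z:V^2\to\{1,\dots,W-1\}$, uniformly definable in $\FOar$, with the following properties.
\begin{enumerate}
\item For every acyclic directed graph $D$ on $V$ and all but a $3/n^3$ fraction of the seeds, whenever $u$ reaches $v$ in $D$, the $u$-$v$ path of maximum $\rho_z$-weight is unique.
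\item For every directed graph $G$ on $V$ and all but a $3/n^2$ fraction of the seeds, whenever $s$ reaches $t$ in $G$, the $s$-$t$ path of minimum weight under $nW-\rho_z$ is unique.
\end{enumerate}
\end{theorem}

Derandomized isolation of paths has been studied mainly for the question whether $\mathsf{NL}=\mathsf{UL}$. Kallampally and Tewari~\cite{KT16} use weights of $O(\log^2n)$ bits, and van Melkebeek and Prakriya~\cite{vMP19} use seeds and weights of $O(\log^{3/2}n)$ bits. The closest earlier work is that of Hoza~\cite{Hoza26}, who brought both down to $O(\log n)$ for layered graphs and so proved $\mathsf{NL}=\mathsf{UL}$. Our description of his construction follows Pavan and Vinodchandran~\cite{PV26}, who extend it to $\mathsf{LogCFL}$. In the static setting one may assume that the graph is layered, by taking $n$ copies of every edge. In the dynamic setting this turns one change into $n$ changes, far more than can be handled.

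\paragraph*{Main Technical Contributions}
Hoza gives each layer a \emph{level}, the $2$-adic valuation of its index, and scales the weights exponentially in the level. Every range of layers then has one dominant layer, and this allows all levels to share one short seed. We adopt the exponential scaling and the shared seed. Two things are new.

(1) \emph{Levels that do not depend on the graph.} We hash each edge $O(\sqrt{\log n})$ times, with $O(\sqrt{\log n})$ random bits each time, and let its level be the number of hash functions that mark it. For any fixed set of edges, with probability $1-n^{-\Omega(1)}$, only $2^{O(\sqrt{\log n})}$ of them attain the highest level in the set, and these outweigh all the others. Since we maximize weight, the best path between two vertices must use one of the dominant edges available to it. Splitting the path at this edge gives a recursion like that of a treap~\cite{SA96}.

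(2) \emph{Breaking ties among many dominant edges.} Without layers a path may use many dominant edges, in super-polynomially many combinations. We resolve them by the doubling argument familiar from~\cite{FGT16,KT16,vMP19}. Our version of it tolerates the interference of lower levels, which read the same seed, and it tolerates rounds that fail.

The algebraic update is the one from~\cite{DMVZ18,DKMTVZ20}. As our weights are never recomputed, we do not need the Muddling Lemma used in~\cite{DKMTVZ20,DGJMST22}.

\paragraph*{Organization}
Section~\ref{sec:prelims} fixes notation and states the two results that we quote. Section~\ref{sec:iso} proves Theorem~\ref{thm:iso}, with two routine lemmas proved in Appendix~\ref{app}. Section~\ref{sec:dist} proves Theorem~\ref{thm:dist} and the corollary on matchings. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries and Notations}\label{sec:prelims}

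\paragraph*{Dynamic Complexity}
We use the setting of~\cite{DKMTVZ20,DGJMST22}. The domain $V=\{0,\dots,n-1\}$ is fixed and carries the relations $\le,+,\times$. The input relations and the auxiliary relations start out empty. In each step a batch of tuples is inserted into or deleted from the input. Every auxiliary relation is then redefined by a fixed formula, which may refer to the input, the batch and the old auxiliary relations. A query is in $\DynFOpar$ under $\mathrm{polylog}(n)$ changes if, for every constant $c$, there are first-order update formulas with parity quantifiers that keep its answer in an auxiliary relation under batches of size at most $\log^cn$. Logarithms are binary. We assume $n\ge3$, as smaller domains can be handled by a table.

Numbers of magnitude $n^{O(1)}$ are represented by tuples over $V$. A polynomial over $\Fbb_2$ of degree $n^{O(1)}$ is represented by the set of its exponents.

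\begin{lemma}[{\cite[Theorem 5.1]{HAB02}}]\label{lem:hab}
Sums and products of $\log^{O(1)}n$ integers of $\log^{O(1)}n$ bits each, and division with remainder of such integers, are definable in $\FOar$.
\end{lemma}

The next lemma rests on the Sherman--Morrison--Woodbury identity and on the arithmetic of Healy and Viola~\cite{HV06}.

\begin{lemma}[{\cite[Lemma 10]{DKMTVZ20}}]\label{lem:smw}
Fix a constant $c$ and let $m=n^{O(1)}$. Let $M,\Delta\in\Fbb_2[x]^{n\times n}$ have entries of degree $n^{O(1)}$, and let $M$ and $M+\Delta$ be invertible over $\Fbb_2[[x]]$. If $\Delta$ has at most $\log^cn$ non-zero rows and columns, then $(M+\Delta)^{-1}\bmod x^m$ is definable in $\FOpar$ from $\Delta$ and $M^{-1}\bmod x^m$.
\end{lemma}

\paragraph*{Graphs and Weight Functions}
Graphs are directed and have edge set $E\subseteq V^2$. A walk may repeat vertices, a path may not, and both may have no edges. We write $|P|$ for the number of edges of a walk $P$. A function on edges is extended to walks and to edge sets by summation. In an acyclic graph every walk is a path, and we identify it with its edge set.

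In the problem $\Dist$ each edge $e$ has an integer \emph{length} $\ell(e)$ with $|\ell(e)|\le L$, where $L$ is a fixed polynomial in $n$. A change inserts an edge together with its length, or deletes an edge. For all $s,t$ the query asks for the infimum $d(s,t)\in\mathbb Z\cup\{\pm\infty\}$ of the lengths of $s$-$t$ walks. The problem $\Reach$ asks whether $d(s,t)<+\infty$.

\section{Isolating paths without knowing the graph}\label{sec:iso}

Let $D$ be an acyclic graph on $V$. The \emph{interval} $I(u,v)$ is the set of edges that lie on some $u$-$v$ path of $D$. There are at most $n^2$ intervals, and they do not depend on the seed, so we can afford a union bound over them. The first half of the seed will single out a small dominant set of edges in each interval. The second half will make all heaviest paths across the interval agree on this set. Induction on the size of the interval then finishes the proof.

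\subsection{The weight functions}

We have not tried to optimize constants. Put
\[
b=\max\{21,\lceil\sqrt{\log n}\,\rceil\},\quad q=2^b,\quad S=12b,\quad R=21b,\quad \sigma=2^Sq^3=q^{15},\quad K=q^{126},
\]
and let $p$ be the least prime above $q^{108}$, so that $p<2q^{108}$. Note that $q^{O(b)}=n^{O(1)}$. Since $b\ge21$ and $2^{b^2}\ge n$,
\begin{equation}\label{eq:prob}
2^Sq^{-6b}\ \le\ 2^Rq^{-6b}\ =\ 2^{21b-6b^2}\ \le\ n^{-5}.
\end{equation}

Identify $\Fbb_p$ with $\{0,\dots,p-1\}$. For $e=(u,v)\in V^2$, let $f_e\in\Fbb_p[X]$ be the polynomial whose coefficients are the binary digits of $un+v$. A \emph{block} is a triple $y=(\alpha,\beta,\gamma)\in\Fbb_p^3$. We use blocks in two ways.
\begin{itemize}
\item The block $y$ \emph{marks} $e$ if $(\beta f_e(\alpha)+\gamma)\bmod p<\lfloor p/q\rfloor$.
\item The block $y$ gives $e$ the \emph{digit} $r_y(e)=\beta\,(\gamma-f_e(\alpha))^{-1}\bmod p$, where $0^{-1}$ is read as $0$.
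\end{itemize}
Digits are added as integers. We need only the following properties, which are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:hash}
Let $y$ be a uniformly random block.
\begin{enumerate}
\item[(a)] Each edge is marked with probability at most $1/q$.
\item[(b)] If $Y\subseteq V^2$ and $|Y|\ge q^3$, then with probability at least $1-1/q$ at least $|Y|/q^2$ edges of $Y$ are marked.
\item[(c)] If $A\ne A'$ are edge sets with $|A\cup A'|\le\sigma$, then $\Pr[r_y(A)-r_y(A')=t]\le4\sigma^2q/p$ for every integer $t$.
\end{enumerate}
\end{lemma}

A \emph{seed} is a sequence of blocks $z=(\xi_1,\dots,\xi_S,\eta_1,\dots,\eta_R)$. There are $p^{3(S+R)}=n^{O(1)}$ seeds. The \emph{level} $h(e)$ of an edge is the number of indices $i$ such that $\xi_i$ marks $e$. Write $r_j$ for $r_{\eta_j}$ and define
\begin{equation}\label{eq:rho}
\rho_z(e)=K^{h(e)}\Bigl(K^R+\sum_{j=1}^Rr_j(e)K^{R-j}\Bigr).
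\end{equation}
All digits are smaller than $K$, so
\begin{equation}\label{eq:range}
K^{h(e)+R}\le\rho_z(e)<2K^{h(e)+R}.
\end{equation}
We may therefore take $W=2K^{S+R}=n^{O(1)}$. From now on, \emph{heaviest} refers to $\rho_z$. The next lemma is also proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:def}
The number $W$ and the map $(z,e)\mapsto\rho_z(e)$ are definable in $\FOar$.
\end{lemma}

\subsection{Every interval has few dominant edges}

For a non-empty edge set $I$, let $h_I$ be the highest level of an edge in $I$, and let $T_I$ be the set of edges of $I$ with level $h_I$. We call $I$ \emph{top-heavy} if
\[
|T_I|\le\sigma\qquad\text{and}\qquad\sum_{e\in I\setminus T_I}K^{h(e)-h_I}\le\frac1{4p}.
\]
This property depends only on $\xi_1,\dots,\xi_S$.

\begin{lemma}\label{lem:top}
Fix at most $n^2$ non-empty subsets of $V^2$. With probability at least $1-2n^{-3}$ over $\xi_1,\dots,\xi_S$, all of them are top-heavy.
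\end{lemma}

\begin{proof}
For one of the given sets $I$ and for $J\subseteq\{1,\dots,S\}$, let $I_J$ be the set of edges of $I$ that are marked by $\xi_i$ for every $i\in J$. Consider two conditions.
\begin{enumerate}
\item[(i)] Every edge of $V^2$ has level less than $6b$.
\item[(ii)] For every given $I$ and every $J$ with $|J|<6b$ and $|I_J|\ge q^3$, there is an $i\notin J$ with $|I_{J\cup\{i\}}|\ge|I_J|/q^2$.
\end{enumerate}
By Lemma~\ref{lem:hash}(a) and~\eqref{eq:prob}, condition (i) fails with probability at most $n^22^Sq^{-6b}\le n^{-3}$.

For (ii), fix $I$ and $J$ and condition on the blocks $\xi_i$ with $i\in J$. This determines $I_J$. More than $6b$ independent blocks remain. If $|I_J|\ge q^3$, then by Lemma~\ref{lem:hash}(b) each of them marks fewer than $|I_J|/q^2$ edges of $I_J$ with probability at most $1/q$. So the pair $(I,J)$ violates (ii) with probability at most $q^{-6b}$. Hence (ii) also fails with probability at most $n^22^Sq^{-6b}\le n^{-3}$.

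Assume that both conditions hold and fix $I$. We show by induction on $k\in\{0,\dots,h_I\}$ that
\[
|I_J|\le q^{3+2k}\quad\text{whenever }|J|=h_I-k.
\]
There is nothing to prove if $|I_J|<q^3$. Otherwise, since $|J|<6b$ by (i), condition (ii) supplies an index $i\notin J$. If $k=0$, the non-empty set $I_{J\cup\{i\}}$ contains an edge of level above $h_I$, which is impossible. If $k>0$, then $|I_J|\le q^2|I_{J\cup\{i\}}|\le q^{3+2k}$.

An edge of $I$ with level $h_I-k$ belongs to some $I_J$ with $|J|=h_I-k$. So there are at most $2^Sq^{3+2k}=\sigma q^{2k}$ such edges. This gives $|T_I|\le\sigma$ and
\[
\sum_{e\in I\setminus T_I}K^{h(e)-h_I}\le\sigma\sum_{k\ge1}(q^2/K)^k\le\frac{2\sigma q^2}{K}=2q^{-109}\le\frac1{4p}.\qedhere
\]
\end{proof}

\subsection{Heaviest paths agree on the dominant edges}

\begin{lemma}\label{lem:trace}
Let $I=I(u,v)$ be a non-empty interval of $D$, and fix $\xi_1,\dots,\xi_S$ such that $I$ is top-heavy. With probability at least $1-n^{-5}$ over $\eta_1,\dots,\eta_R$, all heaviest $u$-$v$ paths have the same intersection with $T_I$.
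\end{lemma}

\begin{proof}
Write $T=T_I$ and call $P\cap T$ the \emph{trace} of a path $P$. Number the edges of $T$ from $1$ to $|T|$ according to the positions of their tails in a topological order of $D$, breaking ties arbitrarily. Every path meets the edges of its trace in increasing order. This numbering is used only in the analysis.

Recall that $\sigma=2^{15b}$. For $0\le i\le15b$ and $1\le k\le\sigma/2^i$, the edges of $T$ with numbers in $((k-1)2^i,k2^i]$ form a \emph{segment of order $i$}, which may be empty. The only segment of order $15b$ is $T$.

Let $X$ consist of $u$, $v$ and the heads of the edges of $T$. Then $|X|\le2\sigma$. For $a,c\in X$ and a segment $B$ of order $i$, let $\calP(a,c,B)$ be the set of $a$-$c$ paths of $D$ whose trace is contained in $B$. We call this set a \emph{family of order $i$}. There are at most $4\sigma^3$ families of each order. Every vertex of $X$ lies on a $u$-$v$ path, so every path in every family is contained in $I$.

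We reveal $\eta_1,\eta_2,\dots$ one at a time. Given $\eta_1,\dots,\eta_j$, a family is \emph{settled at time $j$} if it is empty, or if there is a single set $A$ such that, for every choice of $\eta_{j+1},\dots,\eta_R$, every heaviest path of the family has trace $A$. A settled family stays settled.

\begin{claim}\label{clm:round}
Fix $\eta_1,\dots,\eta_{j-1}$ and suppose that all families of order less than $i$ are settled at time $j-1$. With probability at least $1-1/q$ over $\eta_j$, all families of order $i$ are settled at time $j$.
\end{claim}

\begin{claimproof}
Let $\calP=\calP(a,c,B)$ be a non-empty family of order $i$. We first find a list of at most $2\sigma$ \emph{candidates} that does not depend on $\eta_j,\dots,\eta_R$ and contains the trace of every heaviest path of $\calP$, whatever these blocks are.

If $i=0$, we list the at most two subsets of $B$. If $i>0$, let $B'$ and $B''$ be the lower and upper segments of order $i-1$ that make up $B$. Fix any values of the remaining blocks and a heaviest path $P\in\calP$. Let $g\in X$ be the head of the last edge of $P$ in $B'$, or $g=a$ if there is none. Then $g$ splits $P$ into a path of $\calP(a,g,B')$ and a path of $\calP(g,c,B'')$. As $D$ is acyclic, any two paths from these families concatenate to a path of $\calP$. So both parts of $P$ are heaviest in their families. These families are settled at time $j-1$, and hence $g$ determines the trace of $P$. This gives at most $|X|$ candidates. In both cases we discard candidates that are not the trace of any path of $\calP$.

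Next we separate the effect of $\eta_j$ from that of the later blocks. The quantity
\[
\kappa(e)=K^{h(e)-h_I}\Bigl(K^j+\sum_{k<j}r_k(e)K^{j-k}\Bigr)
\]
is already determined. By~\eqref{eq:rho}, every path $P\subseteq I$ satisfies
\begin{equation}\label{eq:split}
\frac{\rho_z(P)}{K^{h_I+R-j}}=\kappa(P)+r_j(P\cap T)+\varepsilon(P),
\end{equation}
where
\[
\varepsilon(P)=\sum_{e\in P\cap T}\ \sum_{k>j}r_k(e)K^{j-k}+\sum_{e\in P\setminus T}K^{h(e)-h_I}\sum_{k\ge j}r_k(e)K^{j-k}.
\]
Since $I$ is top-heavy, for all values of $\eta_j,\dots,\eta_R$ we have
\[
0\le\varepsilon(P)\le\sigma\cdot\frac{2p}K+\frac1{4p}\cdot2p<1.
\]

For a candidate $A$, let $\kappa_A$ be the maximum of $\kappa(P)$ over the paths $P\in\calP$ with trace $A$, and put $\phi_A=\kappa_A+r_j(A)$. The maximum of~\eqref{eq:split} over these paths lies in $[\phi_A,\phi_A+1)$, for all values of $\eta_{j+1},\dots,\eta_R$. Suppose that $|\phi_A-\phi_{A'}|\ge1$ for all distinct candidates $A,A'$. Then these ranges are disjoint. The trace of a heaviest path is a candidate, so it must be the candidate with the largest $\phi_A$. Thus $\calP$ is settled at time $j$.

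The candidates and the numbers $\kappa_A$ do not depend on $\eta_j$. The event $|\phi_A-\phi_{A'}|<1$ therefore forces the integer $r_j(A)-r_j(A')$ to take one of at most two prescribed values. By Lemma~\ref{lem:hash}(c) it has probability at most $8\sigma^2q/p$. Summing over all families of order $i$ and all pairs of candidates bounds the probability of failure by
\[
4\sigma^3\cdot4\sigma^2\cdot\frac{8\sigma^2q}p=\frac{128\,q^{106}}p\le\frac1q.\qedhere
\]
\end{claimproof}

Let $i_j$ be the least order of a family that is not settled at time $j$, and let $i_j=15b+1$ if there is none. The sequence $i_0,\dots,i_R$ is non-decreasing. Say that round $j$ \emph{fails} if $i_j=i_{j-1}\le15b$. By Claim~\ref{clm:round}, a round fails with probability at most $1/q$, conditioned on any outcome of the earlier rounds. If $i_R\le15b$, then at least $R-15b=6b$ rounds have failed. By~\eqref{eq:prob} this has probability at most $2^Rq^{-6b}\le n^{-5}$. Otherwise $\calP(u,v,T)$, which is the set of all $u$-$v$ paths, is settled at time $R$.
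\end{proof}

The isolation theorem follows from the last two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Definability is Lemma~\ref{lem:def}. For the first part, apply Lemma~\ref{lem:top} to the non-empty intervals of $D$, and then Lemma~\ref{lem:trace} to each of them. For all but a fraction $2n^{-3}+n^2n^{-5}=3n^{-3}$ of the seeds, every non-empty interval $I=I(u,v)$ is top-heavy and all heaviest $u$-$v$ paths agree on $T_I$. Fix such a seed.

Let $u$ reach $v$. We prove by induction on the size of $I=I(u,v)$ that the heaviest $u$-$v$ path is unique. If $I$ is empty, then $u=v$ and there is only one path. Otherwise, by~\eqref{eq:range}, a $u$-$v$ path that avoids $T_I$ weighs at most $2K^{h_I+R}/(4p)<K^{h_I+R}$. Each edge of $T_I$ lies on some $u$-$v$ path, and that path weighs at least $K^{h_I+R}$. So the heaviest paths meet $T_I$, and as they agree on $T_I$, they share an edge $e=(u',v')$. Each of them consists of a heaviest $u$-$u'$ path, the edge $e$, and a heaviest $v'$-$v$ path. Since $D$ is acyclic, both $I(u,u')$ and $I(v',v)$ are contained in $I\setminus\{e\}$. By induction the two subpaths are unique.

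For the second part, note that $\rho_z(P)<nW$ for every path $P$. A path of minimum weight under $nW-\rho_z$ therefore has the fewest edges and, subject to that, is heaviest. Let $D_s$ consist of the edges of $G$ that lead from one breadth-first layer around $s$ to the next. It is acyclic, and its $s$-$t$ paths are the $s$-$t$ paths of $G$ with the fewest edges. Apply the first part to the $n$ graphs $D_s$.
\end{proof}

\section{Distance in $\DynFOpar$ under bulk changes}\label{sec:dist}

As in~\cite{DHK14,DKMTVZ20,DGJMST22}, we count walks modulo $2$ by inverting a matrix of power series. We do so for all seeds at once. A bad seed can hide walks through cancellation, but it cannot report a walk that does not exist. It is therefore enough that some seed is good for the current graph.

\subsection{Maintaining the walk counts}

Let $G=(V,E)$ be the current graph. Put $N=n(2L+W)$ and $m=nN^2$. For a seed $z$ define
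\[
w_z(e)=N^2+N\,(\ell(e)+L)+\rho_z(e).
\]
Let $A_z\in\Fbb_2[x]^{n\times n}$ have the entry $x^{w_z(u,v)}$ at $(u,v)\in E$ and $0$ elsewhere. Write $\mathbf 1$ for the identity matrix. All entries of $A_z$ are divisible by $x$, so $\mathbf 1-A_z$ has the inverse $\sum_{j\ge0}A_z^j$ over $\Fbb_2[[x]]$. Let
\[
C_z=(\mathbf 1-A_z)^{-1}\bmod x^m.
\]

\begin{lemma}\label{lem:maintain}
The matrices $C_z$ can be maintained in $\DynFOpar$ under $\mathrm{polylog}(n)$ edge changes, for all seeds simultaneously.
\end{lemma}

\begin{proof}
One auxiliary relation stores the tuples $(z,s,t,k)$ such that $x^k$ occurs in the $(s,t)$ entry of $C_z-\mathbf 1$. Its arity is constant, because $z$ and $k$ range over $n^{O(1)}$ values. It is empty for the empty graph. The value $\rho_z(e)$ does not depend on the graph, so a batch alters only those entries of $A_z$ that belong to changed edges. The difference matrix is definable by Lemma~\ref{lem:def}. The update is the formula of Lemma~\ref{lem:smw}, with $z$ as an additional tuple of free variables.
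\end{proof}

A walk with at least $n$ edges has $w_z$-weight at least $m$. A walk $P$ with $j<n$ edges has $w_z$-weight
\[
jN^2+N\,(\ell(P)+jL)+\rho_z(P),\qquad\text{where }0\le\ell(P)+jL<N\text{ and }0\le\rho_z(P)<N.
\]
So an exponent below $m$ encodes a triple $(j,a,r)$, and its coefficient in $C_z[s,t]$ is the parity of the number of $s$-$t$ walks with $|P|=j$, $\ell(P)=a$ and $\rho_z(P)=r$. If this coefficient is $1$, we say that $z$ \emph{records} $(j,a,r)$ for $(s,t)$. Every recorded triple is realized by a walk. The next lemma is a partial converse. The \emph{mean} of a cycle is its length divided by its number of edges.

\begin{lemma}\label{lem:record}
Let $s$ reach $t$, and let $H$ be the union of all $s$-$t$ walks in $G$. Let $\mu$ be an irrational number smaller than the mean of every cycle of $H$. Then $\ell(P)-\mu|P|$ attains its minimum over the $s$-$t$ walks $P$. Every minimizer $P$ is a path, and some seed records a triple $(|P|,\ell(P),r)$ for $(s,t)$.
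\end{lemma}

\begin{proof}
Under the lengths $\ell-\mu$ all cycles of $H$ are positive. So the distance $\delta(v)$ from $s$ to each vertex $v$ of $H$ is finite, and it is attained only by paths. Let $D$ consist of the edges $(u,v)$ of $H$ with $\delta(v)=\delta(u)+\ell(u,v)-\mu$. This graph is acyclic, and its $s$-$t$ paths are exactly the minimizers.

Since $\mu$ is irrational, all minimizers have the same number of edges $j$ and the same length $a$. Conversely, every $s$-$t$ walk with these two values is a minimizer. By Theorem~\ref{thm:iso} there is a seed under which a unique minimizer is heaviest, say with weight $r$. This seed records $(j,a,r)$.
\end{proof}

\subsection{Extracting distances and shortest paths}

The number $\mu$ appears only in the analysis. We use three choices of it.

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
By Lemma~\ref{lem:maintain} it suffices to define the answers in $\FOar$ from $G$ and the matrices $C_z$.

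\emph{Reachability.} By Lemma~\ref{lem:record} with $\mu<-L$, the vertex $s$ reaches $t$ if and only if some seed records some triple for $(s,t)$.

\emph{Negative cycles.} Call a vertex $v$ \emph{flagged} if there are an edge $(u,v)\in E$ and a triple $(j,a,r)$, recorded for $(v,u)$ by some seed, with $a+\ell(u,v)<0$. A flagged vertex lies on a closed walk of negative length.

Conversely, consider a strongly connected component that contains a negative cycle. Let $Z$ be a cycle of least mean $\mu^*$ in this component, so that $\mu^*\le-1/n$, and let $e=(u,v)$ be an edge of $Z$. All $v$-$u$ walks stay in the component. Apply Lemma~\ref{lem:record} to $(v,u)$ with an irrational $\mu\in(\mu^*-n^{-2},\mu^*)$, and let $P$ be a minimizer. Comparing $P$ with the path $Z-e$ gives
\[
\ell(P)+\ell(e)-\mu(|P|+1)\le\ell(Z)-\mu|Z|=|Z|(\mu^*-\mu)<1/n.
\]
As $\mu(|P|+1)<-1/n$, we get $\ell(P)+\ell(e)<0$. So $v$ is flagged. It follows that $d(s,t)=-\infty$ if and only if $s$ reaches a flagged vertex that reaches $t$.

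\emph{Finite distances.} Suppose that $d(s,t)$ is finite. Let $\hop(s,t)$ be the least number of edges of an $s$-$t$ walk of length $d(s,t)$. The walks with this length and this number of edges are paths, and we call them \emph{optimal}. No cycle in the union of the $s$-$t$ walks is negative, so Lemma~\ref{lem:record} applies with an irrational $\mu\in(-1/n,0)$. The minimizers are then the optimal paths. Hence $(d(s,t),\hop(s,t))$ is the lexicographically least pair $(a,j)$ such that some seed records a triple $(j,a,r)$ for $(s,t)$.

\emph{Witnesses.} Call an edge $(u,t)$ \emph{$s$-tight} if $d(s,u)$ and $d(s,t)$ are finite and
\[
d(s,t)=d(s,u)+\ell(u,t),\qquad\hop(s,t)=\hop(s,u)+1.
\]
The $s$-tight edges form an acyclic graph $D_s$. When $d(s,t)$ is finite, the $s$-$t$ paths of $D_s$ are the optimal $s$-$t$ paths. For such a pair let $F_z(s,t)$ be the largest $r$ such that $z$ records $(\hop(s,t),d(s,t),r)$ for $(s,t)$, or $-\infty$ if there is no such $r$. Note that $F_z(s,s)=0$ whenever $d(s,s)$ is finite.

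Call a seed $z$ \emph{valid} if, for all $s\ne t$ at finite distance, $F_z(s,t)$ is finite,
\[
F_z(s,t)=\max\{F_z(s,u)+\rho_z(u,t):(u,t)\text{ is $s$-tight}\},
\]
and exactly one $u$ attains this maximum. Validity is a first-order condition. If $z$ is valid, induction on $\hop(s,t)$ shows that the heaviest optimal $s$-$t$ path is unique and has weight $F_z(s,t)$. Conversely, if heaviest paths are unique in all the graphs $D_s$, then their weights are recorded and $z$ is valid. Since $n\cdot3/n^3<1$, Theorem~\ref{thm:iso} shows that a valid seed exists.

Take the least valid seed $z$. An edge $e=(u,v)\in E$ lies on the heaviest optimal $s$-$t$ path if and only if $d(s,u)$ and $d(v,t)$ are finite and
\begin{align*}
d(s,t)&=d(s,u)+\ell(e)+d(v,t),\\
\hop(s,t)&=\hop(s,u)+1+\hop(v,t),\\
F_z(s,t)&=F_z(s,u)+\rho_z(e)+F_z(v,t).
\end{align*}
These conditions are necessary because subpaths of a heaviest optimal path are heaviest optimal paths. They are sufficient because they exhibit a heaviest optimal $s$-$t$ path through $e$, and there is only one heaviest optimal $s$-$t$ path.
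\end{proof}

\subsection{Testing a matching for optimality}

Because negative cycles are detected, Theorem~\ref{thm:dist} also says something about matchings. Here the two sides of a bipartite graph are two copies of $V$.

\begin{corollary}\label{cor:match}
Let the input be an arbitrary bipartite graph with polynomially bounded integer edge weights, together with a matching $M$ in it. Suppose that both change by $\mathrm{polylog}(n)$ edges per step. Whether $M$ is a maximum matching of minimum weight can be maintained in $\DynFOpar$.
\end{corollary}

\begin{proof}
Let $\ell$ be the weights, with $|\ell(e)|\le L$, and direct all edges from left to right. Add a vertex $o$, with an arc of cost $-(2nL+1)$ to every left vertex and an arc of cost $0$ from every right vertex. Give all arcs capacity $1$. Integral circulations correspond to matchings, and those of minimum cost correspond to maximum matchings of minimum weight. A circulation has minimum cost exactly when its residual graph has no negative cycle.

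The residual graph has $2n+1$ vertices, which we encode by pairs. Each changed edge of the graph or of $M$ alters $O(1)$ of its arcs. Initially it has no walk with three edges, so the initial matrices $C_z=\mathbf 1+A_z+A_z^2$ can be defined in $\FOpar$ during the first step. From there we run the program of Theorem~\ref{thm:dist} and test whether some distance is $-\infty$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Reachability, distances and shortest paths can be maintained in $\DynFOpar$ in every directed graph, under batches as large as this class permits. The proof rests on one family of weight functions that serves all graphs on $n$ vertices.

Two questions remain open. The first is whether the parity quantifiers can be avoided. For distance this is not known even under single changes. The second is whether maximum matchings can be maintained in uniform $\DynFOpar$ in all bipartite graphs. Bipartite matching is now known to be in $\NC$~\cite{CGGRT26}, but a batch of changes may call for many disjoint augmenting paths at once. Our union bound does not extend to this case, since its subproblems are indexed by sets of endpoints and there are super-polynomially many of them.

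\begin{thebibliography}{99}

\bibitem{BIS90} D.~A.~M. Barrington, N.~Immerman, H.~Straubing. On uniformity within $\mathsf{NC}^1$. \emph{J. Comput. Syst. Sci.} 41(3), 1990.

\bibitem{CGGRT26} A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj, T.~Thierauf. Bipartite matching is in NC. ECCC TR26-100, 2026.

\bibitem{DGJMST22} S.~Datta, C.~Gupta, R.~Jain, A.~Mukherjee, V.~R. Sharma, R.~Tewari. Dynamic meta-theorems for distance and matching. \emph{ICALP}, 2022. Preprint on arXiv, September 2021.

\bibitem{DHK14} S.~Datta, W.~Hesse, R.~Kulkarni. Dynamic complexity of directed reachability and other problems. \emph{ICALP}, 2014.

\bibitem{DKMTVZ24} S.~Datta, A.~Khan, A.~Mukherjee, F.~Tschirbs, N.~Vortmeier, T.~Zeume. Query maintenance under batch changes with small-depth circuits. \emph{MFCS}, 2024. arXiv:2407.20031.

\bibitem{DKMSZ18} S.~Datta, R.~Kulkarni, A.~Mukherjee, T.~Schwentick, T.~Zeume. Reachability is in DynFO. \emph{J. ACM} 65(5), 2018.

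\bibitem{DKMTVZ20} S.~Datta, P.~Kumar, A.~Mukherjee, A.~Tawari, N.~Vortmeier, T.~Zeume. Dynamic complexity of reachability: How many changes can we handle? \emph{ICALP}, 2020. arXiv:2004.12739.

\bibitem{DMVZ18} S.~Datta, A.~Mukherjee, N.~Vortmeier, T.~Zeume. Reachability and distances under multiple changes. \emph{ICALP}, 2018.

\bibitem{DST95} G.~Dong, J.~Su, R.~Topor. Nonrecursive incremental evaluation of Datalog queries. \emph{Ann. Math. Artif. Intell.} 14, 1995.

\bibitem{FGT16} S.~Fenner, R.~Gurjar, T.~Thierauf. Bipartite perfect matching is in quasi-NC. \emph{STOC}, 2016.

\bibitem{HV06} A.~Healy, E.~Viola. Constant-depth circuits for arithmetic in finite fields of characteristic two. \emph{STACS}, 2006.

\bibitem{Hesse03} W.~Hesse. The dynamic complexity of transitive closure is in $\mathsf{DynTC}^0$. \emph{Theor. Comput. Sci.} 296(3), 2003.

\bibitem{HAB02} W.~Hesse, E.~Allender, D.~A.~M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{J. Comput. Syst. Sci.} 65(4), 2002.

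\bibitem{Hoza26} W.~M. Hoza. $\mathsf{NL}=\mathsf{UL}$. Preprint, 2026.

\bibitem{KT16} V.~A.~T. Kallampally, R.~Tewari. Trading determinism for time in space bounded computations. \emph{MFCS}, 2016.

\bibitem{vMP19} D.~van Melkebeek, G.~Prakriya. Derandomizing isolation in space-bounded settings. \emph{SIAM J. Comput.} 48(3), 2019.

\bibitem{MVV87} K.~Mulmuley, U.~V. Vazirani, V.~V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica} 7(1), 1987.

\bibitem{PI97} S.~Patnaik, N.~Immerman. Dyn-FO: A parallel, dynamic complexity class. \emph{J. Comput. Syst. Sci.} 55(2), 1997.

\bibitem{PV26} A.~Pavan, N.~V. Vinodchandran. $\mathsf{LogCFL}=\mathsf{UAuxPDA}(O(\log n),\mathrm{poly}(n))$. arXiv:2611.30892, 2026.

\bibitem{SA96} R.~Seidel, C.~R. Aragon. Randomized search trees. \emph{Algorithmica} 16, 1996.

\end{thebibliography}

\appendix
\section{Proofs deferred from Section~\ref{sec:iso}}\label{app}

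\begin{proof}[Proof of Lemma~\ref{lem:hash}]
The polynomials $f_e$ are distinct and have degree less than $2b^2\le q$. So for $e\ne e'$,
\begin{equation}\label{eq:coll}
\Pr_\alpha[f_e(\alpha)=f_{e'}(\alpha)]\le q/p.
\end{equation}

(a) For every $\alpha$ the value $\beta f_e(\alpha)+\gamma$ is uniform in $\Fbb_p$. So $e$ is marked with probability $\theta=\lfloor p/q\rfloor/p$, and $1/(2q)\le\theta\le1/q$.

(b) Let $U$ be the number of marked edges of $Y$. Its expectation is $\theta|Y|$. Conditioned on any $\alpha$ with $f_e(\alpha)\ne f_{e'}(\alpha)$, the edges $e$ and $e'$ are marked independently. By~\eqref{eq:coll}, two distinct edges are both marked with probability at most $\theta^2+\theta q/p$. Hence $\operatorname{Var}U\le\theta|Y|+\theta|Y|^2q/p$. Chebyshev's inequality gives
\[
\Pr\bigl[U<\theta|Y|/2\bigr]\le\frac4{\theta|Y|}+\frac{4q}{\theta p}\le\frac8{q^2}+\frac{8q^2}p\le\frac1q.
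\]
Finally, $\theta|Y|/2\ge|Y|/(4q)\ge|Y|/q^2$.

(c) By~\eqref{eq:coll}, except with probability $\sigma^2q/p$, the values $c_e=f_e(\alpha)$ for $e\in A\mathbin{\triangle}A'$ are distinct. Fix such an $\alpha$ and consider the rational function
\[
g(X)=\sum_{e\in A\setminus A'}\frac1{X-c_e}-\sum_{e\in A'\setminus A}\frac1{X-c_e}.
\]
Over the common denominator $\prod_{e\in A\triangle A'}(X-c_e)$, its numerator has degree less than $\sigma$. The numerator is non-zero, because it does not vanish at any $c_e$. So, except with probability $2\sigma/p$, the point $\gamma$ is neither a pole nor a zero of $g$. In that case $r_y(A)-r_y(A')\equiv\beta g(\gamma)\pmod p$, which is uniform in $\Fbb_p$. The probability in question is thus at most $(\sigma^2q+2\sigma+1)/p\le4\sigma^2q/p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:def}]
The numbers $q$, $p$, $K$, $W$ and $p^{3(S+R)}$ are $n^{O(1)}$, so formulas can quantify over numbers of this size. Primality is first-order, and the required powers are definable by Lemma~\ref{lem:hab}. Hence all parameters are definable.

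We view a seed as a number below $p^{3(S+R)}$ and obtain its blocks as digits in base $p$. The value $f_e(\alpha)$ is the remainder modulo $p$ of a sum of $O(\log n)$ powers $\alpha^i$ with $i=O(\log n)$. It is therefore definable by Lemma~\ref{lem:hab}. An inverse modulo $p$ is defined by an existential quantifier. This gives the marks and the digits. The level $h(e)$ and the sum in~\eqref{eq:rho} are sums of $O(b)$ numbers of $O(\log n)$ bits each, so Lemma~\ref{lem:hab} applies once more.
\end{proof}

\end{document}
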